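\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\y}{\mathscr{Y}}
\newcommand{\Pas}{\mathscr{P}_{as}^{+}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\df}[1]{\textbf{\textit{#1}}}
\DeclareMathOperator{\sort}{sort}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\PFH}{PFH}
\DeclareMathOperator{\Sym}{Sym}

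\title{Stable-Limit Non-symmetric Macdonald Functions\\ for Arbitrary Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the limit Cherednik operators $\y_i$ of Ion and Wu over an arbitrary field and for all values of $q$ and $t$. The almost symmetric functions of degree $d$ have a $\y$-weight basis exactly when $t=1$ or $q^a\neq t^b$ for all $a,b\geq1$ with $a+b\leq d$. For all parameters we construct a basis of generalized weight vectors which extends the weight basis of Bechtloff Weising, and we identify the generalized weight spaces with $K$-groups of varieties of flags of homogeneous ideals. The construction rests on an isomorphism over $\Z[q^{\pm1},t^{\pm1}]$ with the equivariant $K$-theory of parabolic flag Hilbert schemes with supports on a line. We also find the largest Jordan blocks of the $\y_i$, and we show that the joint weight spaces of the limit Cherednik and Delta operators are all one-dimensional if and only if $q$ and $t$ are not both roots of unity.
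\end{abstract}

\section{Introduction}

Carlsson and Mellit \cite{CM} proved the Shuffle Conjecture by means of a representation of the double Dyck path algebra. That representation has since been realized in two other ways. Carlsson, Gorsky, and Mellit \cite{CGM} found it in the localized equivariant $K$-theory of parabolic flag Hilbert schemes. Ion and Wu \cite{IW1} obtained it from the action of their stable-limit double affine Hecke algebra on the ring $\Pas$ of almost symmetric functions. This action contains commuting operators $\y_1,\y_2,\ldots$, the limit Cherednik operators, which were diagonalized by Bechtloff Weising.

\begin{thm}\cite{BW1,BW2}\label{thm:BW}
Over $\mathbb Q(q,t)$, the stable-limit non-symmetric Macdonald functions $\widetilde E_{(\mu|\lambda)}$ form a $\y$-weight basis of $\Pas$. Here $\mu$ runs over compositions not ending in $0$, and $\lambda$ over partitions.
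\end{thm}

Ion and Wu \cite{IW2} independently found the spectrum, and proved that the $\y_i$ are triangular. The weight spaces are large, but they are split into lines by the Delta operators of \cite{BW2,BW3}. Bechtloff Weising and Orr \cite{BO} then matched the weight vectors with torus fixed points in parabolic flag Hilbert schemes, proving a conjecture of Goodberry and Orr. In all of this work $q$ and $t$ are indeterminates.

The operators $\y_i$ make sense for any nonzero elements $q,t$ of any field, whereas the $\widetilde E_{(\mu|\lambda)}$ may vanish or have poles. For which parameters does a weight basis exist, and what replaces it when it does not? We answer both questions with no restriction on the field or on the parameters.
\begin{itemize}
\item There is a weight basis in degree $d$ if and only if $t=1$ or $q^a\neq t^b$ for all $a,b\geq1$ with $a+b\leq d$ (Theorem \ref{thm:criterion}).
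\item When $\Pas$ has no weight basis, the supremum of the sizes of the Jordan blocks of $\y_i$ with eigenvalue $\alpha\neq0$ is the number of pairs $m,n\geq1$ with $q^mt^n=\alpha$ (Theorem \ref{thm:jordan}).
\item For all parameters there is a basis of generalized weight vectors, indexed as in Theorem \ref{thm:BW}. Each joint generalized weight space of the limit Cherednik and Delta operators is the $K$-group of an explicit variety, on which the $\y_i$ act through tautological line bundles. This is the main result, Theorem \ref{thm:main}.
\item The joint weight spaces are all one-dimensional if and only if $q$ and $t$ are not both roots of unity (Theorem \ref{thm:multone}).
\end{itemize}

Our strategy is as follows. First, intertwiners reduce everything to the subspaces $x_1\cdots x_k\mathscr P(k)^+$, where the $\y_i$ are ordinary stable limits. The first two results then come from the affine Hecke relations. Next, we prove that the principal specialization is non-degenerate in the stable limit, even when $q^a=t^b$, provided that $q$ and $t$ are not roots of unity. This lets us compare, one height one prime at a time, the lattice of almost symmetric functions with a lattice coming from geometry. The two turn out to be equal (Theorem \ref{thm:integral}). Finally, we specialize this equality.

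Several ingredients have antecedents. The fixed point description over $\mathbb Q(q,t)$ is due to \cite{CGM,BO}, up to normalization, and the new content of Theorem \ref{thm:integral} is its integrality. The use of supports on a line goes back to Nakajima's work on Jack polynomials \cite{N}, and the passage to fixed loci is Thomason's localization \cite{Th}. In finite rank, special parameters were studied by Kasatani \cite{Kas} and Cherednik \cite{C3}. Lemma \ref{lem:nondeg} uses Cherednik's radical of the evaluation pairing together with zero sets in the spirit of \cite{Kas}. Lemma \ref{lem:kato} is a well-known feature of Kato's modules \cite{Kato}. Mickler and Moll \cite{MM} relate the Jack analogue of $\y_1$ to nested Hilbert schemes, and Sergeev and Veselov \cite{SV} prove an analogue of the regular representation statement in Theorem \ref{thm:cohomology} for Jack--Laurent functions.

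We do not obtain a closed combinatorial formula for the full Jordan type of an individual $\y_i$. Theorem \ref{thm:main} identifies it with the Jordan type of a line bundle, and the last example of the paper shows that it depends on the characteristic.

\section{Definitions and Notation}

Let $R=\Z[q^{\pm1},t^{\pm1}]$ and $\K=\mathbb Q(q,t)$. Throughout, $\Bbbk$ is a field with two chosen nonzero elements, again called $q$ and $t$. A subscript $\K$ or $\Bbbk$ denotes base change from $R$. The parameters are \df{resonant} if $q^a=t^b$ in $\Bbbk$ for some $a,b\geq1$. We write $(t;t)_m=(1-t)\cdots(1-t^m)$, we write $*$ for concatenation, and $\sort(\nu)$ is the decreasing rearrangement of $\nu$. Our conventions follow \cite{BW1}, so $q$ is inverse to the $q$ of \cite{HHL}.

\subsection{Double Affine Hecke Algebras in Type GL}

\begin{defn}
The \df{double affine Hecke algebra} $\mathscr H_N$ acts on $R[x_1^{\pm1},\ldots,x_N^{\pm1}]$. It is generated by the multiplications $X_i^{\pm1}$, the operators $T_i$, and $\pi^{\pm1}$, where
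\[
T_i=s_i+(1-t)x_i\frac{1-s_i}{x_i-x_{i+1}},\qquad \pi f=f(x_2,\ldots,x_N,qx_1).
\]
The \df{Cherednik operators} are $Y_1=t^N\pi T_{N-1}^{-1}\cdots T_1^{-1}$ and $Y_{i+1}=t^{-1}T_iY_iT_i$.
\end{defn}

These are $t^N$ times the operators $Y_i$ of \cite{BW1}. They commute, the elements $X^\gamma T_wY^\delta$ span $\mathscr H_N$, and polynomials $g$ in the $Y_j$ satisfy
\begin{equation}\label{eq:bernstein}
gT_i=T_i\,s_i(g)+\theta_i(g),\qquad \theta_i(g)=(t-1)Y_{i+1}\frac{g-s_i(g)}{Y_i-Y_{i+1}}.
\end{equation}
See \cite{C2,Mac} for these facts.

\subsubsection{Non-symmetric Macdonald Polynomials}

\begin{defn}
Let $\nu$ be a composition. The \df{rank} of its $i$th part and the corresponding weight are
\[
r_\nu(i)=\#\{i'<i:\nu_{i'}>\nu_i\}+\#\{i'\geq i:\nu_{i'}\geq\nu_i\},\qquad \alpha_\nu(i)=q^{\nu_i}t^{r_\nu(i)}.
\]
Put $n(\nu)=\sum_i(r_\nu(i)-1)\nu_i$. A \df{box} of $\nu$ in row $j$ is a pair $u=(i,j)$ with $1\leq j\leq\nu_i$. Set $\leg(u)=\nu_i-j$ and
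\[
\arm(u)=\#\{i'<i:j\leq\nu_{i'}\leq\nu_i\}+\#\{i'>i:j-1\leq\nu_{i'}<\nu_i\},\qquad \eta(u)=q^{-\leg(u)-1}t^{\arm(u)+1}.
\]
Finally, $B_\nu$ is the multiset of the monomials $q^{j-1}t^{r_\nu(i)-1}$ over all boxes $(i,j)$. It depends only on $\sort(\nu)$.
\end{defn}

We use four standard properties of the non-symmetric Macdonald polynomials $E_\nu$, $\nu\in\Z_{\geq0}^N$.
\begin{itemize}
\item[(E1)] $Y_iE_\nu=\alpha_\nu(i)E_\nu$, and $T_iE_\nu=E_\nu$ if $\nu_i=\nu_{i+1}$. The coefficient of $x^\nu$ is $1$. For any other monomial $x^\gamma$ of $E_\nu$, either $\sort(\gamma)$ is strictly dominated by $\sort(\nu)$, or the two are equal and $\gamma$ is lexicographically larger than $\nu$.
\item[(E2)] The Knop--Sahi operator $\Phi=X_1\pi$ satisfies $\Phi E_\nu=q^{\nu_N}E_{(\nu_N+1,\nu_1,\ldots,\nu_{N-1})}$. Consequently $Y_{i+1}\Phi=\Phi Y_i$ for $i<N$.
\item[(E3)] Suppose that $\nu$ consists of $\ell$ positive parts followed by zeros. Then $x_1\cdots x_\ell$ divides $E_\nu$, and the coefficients of $E_\nu$ lie in the ring obtained from $R$ by inverting $1-\eta(u)$ for the boxes $u$ above row $1$. This follows from the formula of \cite{HHL}, because a non-attacking filling of such a $\nu$ has the entry $i$ in the box $(i,1)$.
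\item[(E4)] Write $\ev_N(f)=f(1,t,\ldots,t^{N-1})$. Then $\ev_N\circ T_i=\ev_N$, and Cherednik's evaluation formula \cite{C1} (see \cite{Mar} for its combinatorial form) reads
\[
\ev_N(E_\nu)=t^{n(\nu)}\prod_{u=(i,j)}\frac{1-q^{-j}t^{N+1-r_\nu(i)}}{1-\eta(u)}.
\]
\end{itemize}

\subsection{The Stable Limit and Its Integral Form}

\begin{defn}
Let $\Lambda$ be the ring of symmetric functions over $R$. Put $\bX=x_1+x_2+\cdots$ and $\bX_k=x_{k+1}+x_{k+2}+\cdots$. Let $\mathscr P(k)^+=R[x_1,\ldots,x_k]\otimes\Lambda[\bX_k]$. The \df{ring of almost symmetric functions} is $\Pas=\bigcup_k\mathscr P(k)^+$. We set $V_k=x_1\cdots x_k\mathscr P(k)^+$ and write $V_{k,d}$ for its part of degree $d$.
\end{defn}

Let $\rho$ delete the monomials not divisible by $x_1$. Ion and Wu \cite{IW1} define $\y_1$ on $(\Pas)_\K$ as the limit of $\rho Y_1$ as $N\to\infty$, with coefficients converging $t$-adically, and set $\y_{i+1}=t^{-1}T_i\y_iT_i$. These operators commute, preserve degree, and satisfy \eqref{eq:bernstein}. Moreover $\y_i$ kills $\mathscr P(k)^+$ for $i>k$. The eigenvalue of $\y_i$ on $\widetilde E_{(\mu|\lambda)}$ is $\alpha_{\mu*\lambda}(i)$ if $i\leq\ell(\mu)$ and $\mu_i>0$, and it is $0$ otherwise \cite{BW1,BW2}. Since $\nu_ir_\nu(i)\leq|\nu|$, Theorem \ref{thm:BW} gives
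\begin{equation}\label{eq:annihilate}
\y_i\prod_{m,n\geq1,\ mn\leq d}(\y_i-q^mt^n)=0\quad\text{in degree }d.
\end{equation}

The next lemma is implicit in \cite{IW1}. We include the proof to keep track of the coefficient ring.

\begin{lem}\label{lem:truncate}
The $\y_i$ preserve $\Pas$ and each $V_k$. For $N\geq k$, setting $x_{N+1}=x_{N+2}=\cdots=0$ maps $V_{k,d}$ onto the polynomials of degree $d$ that are divisible by $x_1\cdots x_k$ and symmetric in $x_{k+1},\ldots,x_N$. This map carries $\y_i$ to $Y_i$ for $i\leq k$, and it is bijective if $N\geq d$.
\end{lem}

\begin{proof}
We have $tT_i^{-1}X_i=X_{i+1}T_i$ and $T_i\frac1{1-ux_i}=\frac{1-tux_i}{(1-ux_i)(1-ux_{i+1})}$. Hence, for $c\geq1$,
\[
t^{N-k}T_{N-1}^{-1}\cdots T_k^{-1}x_k^c=x_N\,h_{c-1}[x_N+(1-t)(x_k+\cdots+x_{N-1})].
\]
The elements $f=g(x_1,\ldots,x_{k-1})x_k^cF[\bX]$ with $F\in\Lambda$ span $\mathscr P(k)^+$. If $c\geq1$, then $Y_1T_1\cdots T_{k-1}$ sends the truncation of $f$ to the truncation of the right side of
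\begin{equation}\label{eq:explicit}
\y_1T_1\cdots T_{k-1}f=qt^kx_1\,g(x_2,\ldots,x_k)\,h_{c-1}[qx_1+(1-t)\bX_k]\,F[\bX+(q-1)x_1].
\end{equation}
If $c=0$ the result is $t^N\pi f$, which tends to $0$. This proves \eqref{eq:explicit} for all $c$, with $h_{-1}=0$. The operators $T_1,\ldots,T_{k-1}$ are invertible over $R$ and commute with $x_1\cdots x_k$, so the claims about the $\y_i$ follow. Surjectivity and bijectivity are clear on the basis $x^\mu m_\lambda[\bX_k]$.
\end{proof}

\begin{remark}
By \eqref{eq:explicit}, every $\y_i$ is polynomial in $q,t$ and divisible by $qt$. So the excluded case $qt=0$ is trivial.
\end{remark}

The functions $\widetilde E_{(\mu|\lambda)}$ can vanish when $t$ is a root of unity, so we use their monic multiples.

\begin{defn}
Let $\cI_{k,d}$ be the set of compositions $\nu=\mu*\lambda$ of $d$, where $\mu\in\Z_{>0}^k$ and $\lambda$ is a partition. For $N\geq d$, pad $\nu$ with zeros and put
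\[
P_\nu=P_{(\mu|\lambda)}=\sum_wt^{\ell(w_\nu)-\ell(w)}T_wE_\nu .
\]
Here $w$ runs over the shortest coset representatives for the stabilizer of $\nu$ in the group of permutations of $\{k+1,\ldots,N\}$, and $w_\nu$ is the longest of these representatives.
\end{defn}

These are the partially symmetric Macdonald polynomials of Goodberry and Lapointe \cite{Go,La}. They are stable in $N$, and the resulting element of $(V_{k,d})_\K$ is $\widetilde E_{(\mu|\lambda)}/\prod_i(t;t)_{m_i(\lambda)}$, where $m_i(\lambda)$ is the multiplicity of $i$ in $\lambda$. See \cite[Sections 2 and 4]{BO} for both statements and the comparison of conventions. We have $\y_iP_\nu=\alpha_\nu(i)P_\nu$ for $i\leq k$.

\begin{lem}\label{lem:triangular}
The $P_\nu$ are unitriangular with respect to the $R$-basis $x^\mu m_\lambda[\bX_k]$ of $V_{k,d}$. Their coefficients lie in $R[(q^a-t^b)^{-1}:a,b\geq1,\ a+b\leq d]$.
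\end{lem}

\begin{proof}
Since $\lambda$ is decreasing, (E1) shows that any monomial $x^\gamma\neq x^\nu$ of $E_\nu$ has smaller $\sort(\gamma)$, or has $\sort(\gamma)=\sort(\nu)$ and $(\gamma_1,\ldots,\gamma_k)$ lexicographically larger than $\mu$. The $T_j$ with $j>k$ fix the first $k$ exponents of a monomial and do not raise its sorted exponent. The monomial $x^{w_\nu(\nu)}$ occurs in $T_wx^\nu$ only for $w=w_\nu$, and then with coefficient $1$. This gives unitriangularity.

If $u=(i,j)$ lies above row $1$, then $\nu_i\geq\leg(u)+2$, and each index counted by $\arm(u)$ belongs to another positive part. So $(\leg(u)+1)+(\arm(u)+1)\leq d$, and (E3) gives the second claim.
\end{proof}

In particular the $\y_i$ are simultaneously triangular on $V_{k,d}$. Therefore, for every $\Bbbk$ and every $\nu\in\cI_{k,d}$, the space $(V_{k,d})_\Bbbk$ contains a weight vector of weight $(\alpha_\nu(1),\ldots,\alpha_\nu(k))$.

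\section{Existence of a $\y$-Weight Basis}

We first split off the zero entries of the weights. This can be done over $R$.

\begin{lem}\label{lem:split}
There is a graded decomposition $\Pas=\bigoplus_SM_S$ over the finite sets $S\subset\Z_{>0}$, where $\y_i$ is invertible on $M_S$ for $i\in S$ and is zero on $M_S$ for $i\notin S$. If $S=\{i_1<\cdots<i_k\}$, there is a graded isomorphism $V_k\to M_S$ carrying each $\y_j$, $j\leq k$, to $\y_{i_j}$.
\end{lem}

\begin{proof}
The nonzero roots in \eqref{eq:annihilate} are units of $R$, and each vector is killed by almost all $\y_i$. The decomposition follows from the Chinese remainder theorem. The intertwiners $\varphi_i=T_i\y_i-\y_iT_i$ satisfy
\[
\varphi_i\y_j=\y_{s_i(j)}\varphi_i,\qquad \varphi_i^2=(\y_i-t\y_{i+1})(\y_{i+1}-t\y_i).
\]
If $S$ contains exactly one of $i$ and $i+1$, then $\varphi_i^2$ is invertible on $M_S$ and on $M_{s_i(S)}$, so $\varphi_i:M_S\to M_{s_i(S)}$ is an isomorphism. Such moves connect $S$ to $\{1,\ldots,k\}$ and preserve the order of its elements. Finally, $M_{\{1,\ldots,k\}}$ and $V_k$ are saturated submodules of $\Pas$. They have the same span over $\K$ by Theorem \ref{thm:BW} and Lemma \ref{lem:triangular}, so they are equal.
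\end{proof}

Jordan blocks arise from repeated entries in a weight.

\begin{lem}\label{lem:kato}
Let $v$ be a vector in a module over $\Bbbk$ on which \eqref{eq:bernstein} holds, with $Y_1v=\cdots=Y_rv=\alpha v$. Then
\[
(Y_1-\alpha)^{r-1}T_1\cdots T_{r-1}v=((t-1)\alpha)^{r-1}v .
\]
If $r\geq2$, we also have $(Y_2-\alpha)T_1v=(1-t)\alpha v$.
\end{lem}

\begin{proof}
Let $\mathfrak m=(Y_1-\alpha,\ldots,Y_r-\alpha)$. Then $s_i(\mathfrak m^j)\subset\mathfrak m^j$ and $\theta_i(\mathfrak m^j)\subset\mathfrak m^{j-1}$. Move $g=(Y_1-\alpha)^{r-1}$ to the right using \eqref{eq:bernstein}. Every resulting term kills $v$, except possibly $\theta_{r-1}\cdots\theta_1(g)$. On the associated graded ring, $\theta_i$ is $(t-1)\alpha$ times the divided difference $\partial_i$, and $\partial_{r-1}\cdots\partial_1(g)=1$. The last formula is \eqref{eq:bernstein} for $g=Y_2$.
\end{proof}

\begin{thm}\label{thm:criterion}
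The degree $d$ part of $(\Pas)_\Bbbk$ has a $\y$-weight basis if and only if $t=1$ or $q^a\neq t^b$ for all $a,b\geq1$ with $a+b\leq d$. In the latter case the $P_\nu$ specialize to a weight basis of each $(V_{k,d})_\Bbbk$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:split} it is enough to consider the spaces $(V_{k,d})_\Bbbk$. If $t=1$, then $Y_i$ is the substitution $x_i\mapsto qx_i$, and the $x^\mu m_\lambda[\bX_k]$ form a weight basis. If $q^a\neq t^b$ in the stated range, Lemma \ref{lem:triangular} applies.

Now suppose that $t\neq1$ and $q^a=t^b$. Take $N=b+1$ and put $U_j=x_1\cdots x_j\Bbbk[x_1,\ldots,x_N]$. The composition $(a+1,1^b)$ has weight $(q^{a+1}t,qt^{b+1},\ldots)$, whose first two entries are equal. By the triangularity in (E1), this weight occurs in the degree $a+b+1$ part of $U_N$. Lemma \ref{lem:kato} shows that $Y_2$ is not diagonalizable there.

The operator $\Phi$ is a bijection $U_b\to U_N$ of degree one, and $Y_2\Phi=\Phi Y_1$. So $Y_1$ is not diagonalizable on the degree $a+b$ part of $U_b$. By Lemma \ref{lem:truncate} this space is a quotient of $(V_{b,a+b})_\Bbbk$. Hence there is no weight basis in degree $a+b$.

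Finally, in $N>d$ variables, $\Phi$ embeds $(V_{k,d})_\Bbbk$ in $(V_{k+1,d+1})_\Bbbk$ and carries $\y_i$ to $\y_{i+1}$ for $i\leq k$. So there is no weight basis in any higher degree.
\end{proof}

\begin{thm}\label{thm:jordan}
Suppose that the parameters are resonant and $t\neq1$. Let $i\geq1$ and $\alpha\in\Bbbk^\times$. The supremum of the sizes of the Jordan blocks of $\y_i$ on $(\Pas)_\Bbbk$ with eigenvalue $\alpha$ is
\[
\#\{(m,n)\in\Z_{>0}^2:q^mt^n=\alpha\}.
\]
In particular, if $q$ and $t$ are roots of unity, every nonzero eigenvalue has Jordan blocks of unbounded size.
\end{thm}

\begin{proof}
The upper bound is \eqref{eq:annihilate}. For the lower bound, suppose that $q^mt^n=\alpha$ has at least $r$ solutions. We claim that $r$ of them can be chosen with $m_1>\cdots>m_r$ and $n_1<\cdots<n_r$. Let $q^a=t^b$. If $t$ is not a root of unity, any two solutions differ by a rational multiple of $(a,-b)$, and the claim follows. Otherwise $q^M=t^M=1$ for some $M\geq1$, and from one solution $(m,n)$ we get $(m_s,n_s)=(m+(r-s)M,\,n+sM)$.

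Take the partition with $n_s-n_{s-1}$ parts equal to $m_s$, where $n_0=0$. Let $\mu=(m_1,\ldots,m_r)$, and let $\lambda$ consist of the remaining parts. Then $r_{\mu*\lambda}(s)=n_s$, so $(V_r)_\Bbbk$ contains a vector of weight $(\alpha,\ldots,\alpha)$. By Lemma \ref{lem:kato}, $\y_1$ has a Jordan block of size at least $r$ on $(V_r)_\Bbbk$. Now apply Lemma \ref{lem:split} with $S=\{i,\ldots,i+r-1\}$.
\end{proof}

\section{An Integral Geometric Model}

In this section $k$ and $d$ are fixed, and $\nu=\mu*\lambda$ runs over $\cI_{k,d}$.

\subsection{Delta Operators and Evaluation}

\begin{defn}
The \df{Delta operators} on $(V_{k,d})_\K$ are given by $\Delta_rP_\nu=e_r(B_\nu)P_\nu$ for $r\geq1$. Let $\cA$ be the $R$-algebra generated by these and by $\y_1,\ldots,\y_k$.
\end{defn}

Transported to all $M_S$ by Lemma \ref{lem:split}, the $\Delta_r$ generate the same $\K$-algebra as the Delta operators of \cite{BW3}. Theorem \ref{thm:integral} will show that they preserve $V_{k,d}$.

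\begin{lem}\label{lem:separate}
If exactly one of $q,t$ is a root of unity in $\Bbbk$, then the values in $\Bbbk$ of $\alpha_\nu(1),\ldots,\alpha_\nu(k)$ and of the $e_r(B_\nu)$ determine $\nu$.
\end{lem}

\begin{proof}
The $e_r(B_\nu)$ determine the image of the multiset $B_\nu$ in $\Bbbk$. The value of $q^mt^n$ determines $m$ if $q$ has infinite order, and $n$ if $t$ has infinite order. Either set of exponents of $B_\nu$ determines $\sort(\nu)$. Likewise $\alpha_\nu(i)$ determines $\mu_i$ or $r_\nu(i)$, and $\mu_i$ is the $r_\nu(i)$th part of $\sort(\nu)$.
\end{proof}

\begin{defn}
Let $\Omega_\nu$ be the multiset consisting of
\begin{itemize}
\item $k$ copies of $t$,
\item the monomials $t,t^2,\ldots,t^{m_i(\lambda)}$ for each $i\geq1$,
\item the monomials $\eta(u)$ for the boxes $u$ of $\nu$ above row $1$.
\end{itemize}
Put $c_\nu=\prod_{\omega\in\Omega_\nu}(1-\omega)$, and define $\chi:(V_{k,d})_\K\to\K$ by $\chi(P_\nu)=t^{n(\nu)}/c_\nu$.
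\end{defn}

Call a polynomial in $Y_1,\ldots,Y_N$ \df{admissible} if it is symmetric in $Y_{k+1},\ldots,Y_N$.

\begin{lem}\label{lem:evaluate}
Let $N\geq d$, and let $g$ be admissible with coefficients in $R$. There is an $A\in\cA$ such that, for all $f\in(V_{k,d})_\K$,
\[
\ev_N(gf)=\kappa_N\,\chi(Af),\qquad\text{where}\quad\kappa_N=\prod_{j=0}^{k-1}\frac{1-t}{1-t^{N-j}}.
\]
\end{lem}

\begin{proof}
Let $\ell$ be the number of positive parts of $\nu$. After padding with zeros, the box $(i,1)$ has arm $N-r_\nu(i)$. Its denominator in (E4) therefore cancels the numerator of the box $(i,\nu_i)$. The other denominators do not involve the padding. The remaining numerators are the factors $1-t^N/\beta$ for those $\beta\in B_\nu$ that involve $q$. Since $\ev_N\circ T_w=\ev_N$, passing from $E_\nu$ to $P_\nu$ multiplies the evaluation by $(t;t)_{N-k}/\big((t;t)_{N-\ell}\prod_i(t;t)_{m_i(\lambda)}\big)$. The elements of $B_\nu$ that do not involve $q$ are $1,t,\ldots,t^{\ell-1}$. Altogether,
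\[
\ev_N(P_\nu)=\kappa_N\,\chi(P_\nu)\prod_{\beta\in B_\nu}(1-t^N/\beta).
\]
The eigenvalues of $\Delta_d$ are units of $R$, so $\Delta_d^{-1}\in\cA$. Hence the last product is the eigenvalue of an element of $\cA$ that is independent of $\nu$.

It remains to see that $g$ acts by an element of $\cA$. It commutes with $T_{k+1},\ldots,T_{N-1}$, so it acts on $P_\nu$ by $g(\alpha_\nu(1),\ldots,\alpha_\nu(N))$. We have
\[
\sum_{i=k+1}^N\alpha_\nu(i)=t+\cdots+t^N+t(q-1)\sum_{\beta\in B_\nu}\beta-\sum_{i=1}^k\alpha_\nu(i).
\]
By the plethystic addition formula, each elementary symmetric function of this alphabet is a polynomial over $R$, independent of $\nu$, in the $e_r(B_\nu)$ and $\alpha_\nu(1),\ldots,\alpha_\nu(k)$.
\end{proof}

In a fixed number of variables, the evaluation pairing can be degenerate at resonant parameters. The next lemma shows that the degeneracy disappears in the stable limit.

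\begin{lem}\label{lem:nondeg}
Suppose that neither $q$ nor $t$ is a root of unity in $\Bbbk$. Let $f\in(V_{k,d})_\Bbbk$. If $\ev_N(gf)=0$ for all $N\geq d$ and all admissible $g$, then $f=0$.
\end{lem}

\begin{proof}
Let $\epsilon$ be the idempotent of the Hecke algebra generated by $T_{k+1},\ldots,T_{N-1}$ with $T_j\epsilon=\epsilon$. It exists because $t$ is not a root of unity. We have $\epsilon f=f$ and $\ev_N\circ\epsilon=\ev_N$. By the Satake isomorphism for affine Hecke algebras \cite{Mac}, for any polynomial $g$ in the $Y_i$ there is an admissible $g'$ with $\epsilon g\epsilon=g'\epsilon$. Thus $\ev_N(gf)=0$ for all polynomials $g$. The same holds for Laurent polynomials, since the $Y_i$ act invertibly on the finite-dimensional space of polynomials of degree $d$. As the $X^\gamma T_wY^\delta$ span $\mathscr H_N$, it follows that $\ev_N$ kills $\mathscr H_Nf$.

Let $\Sigma_N\subset(\Bbbk^\times)^N$ be the common zero set of $\mathscr H_Nf$. It contains $(1,t,\ldots,t^{N-1})$. Applying $\pi$ shows that it is stable under the rotation $(\xi_1,\ldots,\xi_N)\mapsto(\xi_2,\ldots,\xi_N,q\xi_1)$. The formula
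\[
T_i=\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}s_i+\frac{(1-t)x_i}{x_i-x_{i+1}}
\]
shows that, within $\Sigma_N$, we may exchange $\xi_i$ and $\xi_{i+1}$ whenever $\xi_{i+1}\neq t\xi_i$.

Put $m=k+d$. Choose $C\geq1$ such that $q^j\neq t^h$ for all $1\leq j\leq m$ and $h\geq C$. Take any integers $N=n_0>n_1>\cdots>n_m>n_{m+1}=0$ with consecutive differences at least $C$. For $0\leq j\leq m$, form the strings
\[
\sigma_j=(q^jt^{n_{j+1}},q^jt^{n_{j+1}+1},\ldots,q^jt^{n_j-1}),\qquad \tau_j=(q^j,q^jt,\ldots,q^jt^{n_j-1}).
\]
An entry $q^jt^s$ with $s\leq n_{j+1}$ can be moved to the left past every entry of $\sigma_0,\ldots,\sigma_{j-1}$. Indeed, an obstruction would give $q^{j-i}=t^{s'+1-s}$ with $i<j$ and $s'\geq n_j$, contrary to the choice of $C$.

Suppose that $(\sigma_0,\ldots,\sigma_{j-1},\tau_j)\in\Sigma_N$ with $j<m$. Move the first $n_{j+1}$ entries of $\tau_j$ to the front, keeping their order, and then rotate $n_{j+1}$ times. This gives $(\sigma_0,\ldots,\sigma_j,\tau_{j+1})\in\Sigma_N$. Starting from $\tau_0$, we reach $(\sigma_0,\ldots,\sigma_m)$. Now move the first entries of $\sigma_1,\ldots,\sigma_{k-1}$ to the positions $2,\ldots,k$, and call the resulting point $\xi$.

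Put $z_0=t^N$ and $z_j=q^{j-1}t^{n_j}$ for $1\leq j\leq m$. Then $\xi_j=z_j$ for $j\leq k$, and telescoping along the strings gives
\[
\prod_{i=1}^N\frac{1-u\xi_i}{1-tu\xi_i}=\frac{1-q^mu}{1-z_0u}\prod_{j=1}^m\frac{1-z_ju}{1-qz_ju}.
\]
Write $\bar e_r=e_r(z_1,\ldots,z_m)$. Clearing denominators and comparing coefficients, we find
\[
e_r(\xi)=\frac{1-q^r}{1-t^r}\,\bar e_r+\big(\text{a polynomial in }z_0,\bar e_1,\ldots,\bar e_{r-1}\big),
\]
where the polynomial does not depend on the $n_j$.

Write $f$ as a polynomial in $x_1,\ldots,x_k,e_1[\bX],\ldots,e_d[\bX]$. Then $f(\xi)$ becomes a fixed polynomial in $z_0,\ldots,z_m$, which vanishes for all our choices of the $n_j$. These choices are Zariski dense, because the differences $n_j-n_{j+1}\geq C$ are arbitrary and $t$ has infinite order. So this polynomial is zero. The elements $z_0,z_1,\ldots,z_k,\bar e_1,\ldots,\bar e_d$ are algebraically independent, and $1-q^r\neq0$. Hence $f=0$.
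\end{proof}

\subsection{Parabolic Flag Hilbert Schemes}

Let the torus $\T=(\C^\times)^2$ act on $\mathsf S=\C[y,z]$ so that $y$ and $z$ have characters $q$ and $t$. Its representation ring is $R$.

\begin{defn}\cite{CGM}
The \df{parabolic flag Hilbert scheme} $\PFH$ parametrizes flags of ideals $J_0\subset\cdots\subset J_k$ of $\mathsf S$ with $\dim\mathsf S/J_i=d-i$ and $yJ_k\subset J_0$. It carries the vector bundle $\cB=\mathsf S/J_0$ and the line bundles $\cL_i=J_i/J_{i-1}$.
\end{defn}

Let $Z\subset\PFH$ be the reduced closed subvariety where $\mathsf S/J_0$ is supported on the line $y=0$.

We use the following facts from \cite[Section 4]{CGM}. Write $y=\hat y^{k+1}$ and $q=\hat q^{k+1}$. The assignment $\hat J=\bigoplus_{s=0}^k\hat y^sJ_s\subset\C[\hat y,z]$ identifies $\PFH$ with a union of components of the fixed locus of a cyclic group of order $k+1$, acting on a Hilbert scheme of points by scaling $\hat y$. In particular $\PFH$ is smooth and quasi-projective. At a monomial ideal $\hat J$, each monomial outside $\hat J$ contributes the two characters
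\begin{equation}\label{eq:cotangent}
\hat q^{A+1}t^{-L},\qquad \hat q^{-A}t^{L+1}
\end{equation}
to the cotangent space of that Hilbert scheme. Here $A$ and $L$ count the multiples of the monomial by positive powers of $\hat y$ and of $z$, respectively, that lie outside $\hat J$. The cotangent space of $\PFH$ consists of those characters in which the exponent of $\hat q$ is divisible by $k+1$.

\begin{lem}\label{lem:cells}
The $\T$-fixed points $p_\nu$ of $\PFH$ are indexed by $\cI_{k,d}$. At $p_\nu$, the characters of $\cB$ are $B_\nu$, and the character of $\cL_i$ is $\alpha_\nu(i)/qt$. The variety $Z$ has a filtration by closed $\T$-stable subsets whose successive differences are cells $C_\nu\ni p_\nu$. Each $C_\nu$ is equivariantly isomorphic to a vector space whose coordinates have the characters $\Omega_\nu$.
\end{lem}

\begin{proof}
A monomial ideal $\hat J$ is given by a partition, whose $r$th part counts the monomials $\hat y^sz^{r-1}$ outside $\hat J$. The conditions $\dim J_i/J_{i-1}=1$ say that, for each $1\leq i\leq k$, exactly one part is congruent to $i$ modulo $k+1$. So the parts are
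\[
\hat\nu_i=(k+1)(\nu_i-1)+\min(i,k+1)
\]
for a unique $\nu\in\cI_{k,d}$. If ties are broken in favor of the larger index, then $\hat\nu_i$ is the $r_\nu(i)$th largest part. This gives the characters of $\cB$ and $\cL_i$.

Choose a generic one-parameter subgroup of $\T$ which contracts the $z$-direction and expands the $y$-direction much faster. The map $\PFH\to\Sym^d\C^2$ is proper, so the points that have a limit are exactly those of $Z$. The Bia\l ynicki-Birula decomposition \cite{BB} gives the filtration and the cells. The coordinates of $C_\nu$ have the characters of the second kind in \eqref{eq:cotangent} with $k+1$ dividing $A$.

In the part $\hat\nu_i$, the relevant monomials have $A=(k+1)c$ with $0\leq c<\nu_i$. For such a monomial, $L$ counts the $i'$ with $r_\nu(i')>r_\nu(i)$ and $\hat\nu_{i'}\geq\hat\nu_i-(k+1)c$. If $c=0$, these are the $i'<i$ with $\hat\nu_{i'}=\hat\nu_i$, which yields the first two kinds of elements of $\Omega_\nu$. If $c\geq1$, then using that $\lambda$ is decreasing we get
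\[
L=\#\{i'<i:\nu_i-c<\nu_{i'}\leq\nu_i\}+\#\{i'>i:\nu_i-c\leq\nu_{i'}<\nu_i\}.
\]
This is $\arm(u)$ for the box $u=(i,\nu_i-c+1)$, which has $\leg(u)+1=c$. So the character is $\eta(u)$.
\end{proof}

We write $K$ and $K^\T$ for Grothendieck groups of coherent sheaves and of equivariant coherent sheaves. By the cellular fibration lemma \cite[Section 5.5]{CG}, $K^\T(Z)$ is free over $R$ on the classes $[\cO_{\overline{C_\nu}}]$. The Koszul resolution on $C_\nu$ gives
\begin{equation}\label{eq:koszul}
[\cO_{p_\nu}]=c_\nu[\cO_{\overline{C_\nu}}]+(\text{a combination of earlier cells}).
\end{equation}

\begin{thm}\label{thm:integral}
The $\K$-linear map $P_\nu\mapsto t^{n(\nu)}[\cO_{p_\nu}]/c_\nu$ restricts to an isomorphism of $R$-modules
\[
V_{k,d}\cong K^\T(Z).
\]
Under it, $\y_i$ is multiplication by $qt[\cL_i]$ for $i\leq k$, and $\Delta_r$ is multiplication by $[\wedge^r\cB]$.
\end{thm}

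\begin{proof}
By \eqref{eq:koszul} the map is an isomorphism over $\K$, and by Lemma \ref{lem:cells} it matches the operators as stated. We use it to view $V=V_{k,d}$ and $W=K^\T(Z)$ as two free lattices in one vector space. The lattice $W$ is stable under $\cA$.

By Lemma \ref{lem:triangular} and \eqref{eq:koszul}, each lattice has a basis that is triangular with respect to the $P_\nu$, with powers of $t$ on the diagonal. The determinant of the change of basis between $V$ and $W$ is therefore a unit of $R$. So, after localizing at a prime, an inclusion in either direction is an equality. Since $R$ is normal, it suffices to prove one inclusion at each height one prime $\fp$.

First suppose that $\fp$ contains no $q^a-t^b$ with $a,b\geq1$. Then the $P_\nu$ form a basis of $V_\fp$. If $\fp$ also contains no $1-t^j$, the $c_\nu$ are units in $R_\fp$, so $P_\nu\in W_\fp$. If $\fp$ contains some $1-t^j$, it is generated by a cyclotomic polynomial in $t$, and $q$ has infinite order in the residue field. By Lemma \ref{lem:separate} and Lagrange interpolation, $\cA\otimes R_\fp$ contains the projection onto each line $\K P_\nu$. Applying it to $[\cO_{\overline{C_\nu}}]$ again gives $P_\nu\in W_\fp$. In both cases $V_\fp\subset W_\fp$.

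Now suppose that $\fp$ contains $q^a-t^b$. This polynomial has no common factor with any $1-t^j$, so neither $t$ nor $q$ is a root of unity in the residue field. The variety $Z$ maps properly to the $d$th symmetric power of the line $y=0$, an affine space whose coordinates have characters $t,\ldots,t^d$. Pushforward gives an $R$-linear map $W\to R$ sending each $[\cO_{p_\nu}]$ to $(t;t)_d$. This map is $(t;t)_d\,\chi$, so
\begin{equation}\label{eq:chi}
\chi(W)\subset(t;t)_d^{-1}R.
\end{equation}
Let $f\in W$. By Lemma \ref{lem:evaluate} and \eqref{eq:chi}, we have $\ev_N(gf)\in R_\fp$ for all $N\geq d$ and all admissible $g$ over $R$. Suppose that $f\notin V_\fp$. Multiplying $f$ by a suitable positive power of a generator of $\fp$ gives an element of $V_\fp$ with nonzero reduction. All the evaluations of this reduction vanish, contradicting Lemma \ref{lem:nondeg}. Hence $W_\fp\subset V_\fp$.
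\end{proof}

\section{Generalized $\y$-Weight Basis of $\Pas$}

\subsection{Constructing the Basis}

Let $G\subset\Bbbk^\times$ be the subgroup generated by $q$ and $t$. Grade $\mathsf S$ by $G$, with $\deg y=q$ and $\deg z=t$. This grading corresponds to a subgroup $H\subset\T$ with character group $G$. The reduced fixed locus $Z^H$ consists of the flags of homogeneous ideals in $Z$. An equivariant sheaf $\mathcal F$ on $Z^H$ splits into graded pieces $\mathcal F_g$, $g\in G$.

\begin{defn}
Two elements of $\cI_{k,d}$ are \df{linked} if they have the same weight $(\alpha_\nu(1),\ldots,\alpha_\nu(k))$ in $\Bbbk$ and the same image of $B_\nu$ in $\Bbbk$. For a linkage class $\Xi$, let $Z_\Xi$ be the open and closed part of $Z^H$ on which the $\cL_i$ and $\cB$ have the degrees and the Hilbert function prescribed by $\Xi$. Let $h(\nu)$ be the number of elements of $\Omega_\nu$ that equal $1$ in $\Bbbk$.
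\end{defn}

By Lemma \ref{lem:cells}, $Z_\Xi$ is paved by the affine spaces $C_\nu^H$ with $\nu\in\Xi$, and $\dim C_\nu^H=h(\nu)$.

\begin{defn}
Let $c'_\nu\in R$ be the product of $1-\omega$ over those $\omega\in\Omega_\nu$ that differ from $1$ in $\Bbbk$. Using Theorem \ref{thm:integral}, define the \df{generalized stable-limit Macdonald function}
\[
\cE_\nu=\cE_{(\mu|\lambda)}=\frac{t^{n(\nu)}}{c'_\nu}\,\big[\cO_{\overline{C_\nu^H}}\big]\in(V_{k,d})_\Bbbk .
\]
If $\mu$ has zero parts, we define $\cE_{(\mu|\lambda)}$ by deleting them and transporting the resulting function to $M_S$ by Lemma \ref{lem:split}, where $S=\{i:\mu_i>0\}$.
\end{defn}

\begin{thm}(Main Theorem)\label{thm:main}
Let $\Bbbk$ be any field and let $q,t\in\Bbbk^\times$. The $\cE_{(\mu|\lambda)}$, indexed as in Theorem \ref{thm:BW}, form a basis of $(\Pas)_\Bbbk$ consisting of generalized $\y$-weight vectors. More precisely, for all $k$ and $d$ the following hold.
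\begin{itemize}
\item[(i)] The joint generalized weight spaces of the $\y_i$ and the $\Delta_r$ on $(V_{k,d})_\Bbbk$ are indexed by the linkage classes $\Xi$. The space $V_\Xi$ has the basis $\{\cE_\nu:\nu\in\Xi\}$.
\item[(ii)] There is an isomorphism $V_\Xi\cong K(Z_\Xi)\otimes\Bbbk$ under which $\y_i$ is multiplication by $\alpha_\nu(i)[\cL_i]$, for any $\nu\in\Xi$, and $\Delta_r$ is multiplication by $\sum_gg\,[(\wedge^r\cB)_g]$.
\item[(iii)] If $\eta(u)\neq1$ in $\Bbbk$ for every box $u$ of $\nu$ above row $1$, then $\cE_\nu$ is the specialization of $P_\nu$.
\end{itemize}
\end{thm}

\begin{proof}
The module $K^\T(Z^H)$ is free on the classes of the closures of the $C_\nu^H$. By the Koszul resolution in $C_\nu$, such a class pushes forward to $c'_\nu[\cO_{\overline{C_\nu}}]$ plus earlier terms. Since $c'_\nu\neq0$ in $\Bbbk$, the pushforward $K^\T(Z^H)_\Bbbk\to K^\T(Z)_\Bbbk$ is an isomorphism. With Theorem \ref{thm:integral}, this shows that the $\cE_\nu$ form a basis of $(V_{k,d})_\Bbbk$.

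Next, $[\mathcal F]\mapsto\sum_gg\,[\mathcal F_g]$ defines a $\Bbbk$-linear map
\[
K^\T(Z^H)_\Bbbk\longrightarrow K(Z^H)\otimes\Bbbk=\bigoplus_\Xi K(Z_\Xi)\otimes\Bbbk .
\]
It sends the basis of cell closures to the basis of cell closures, so it is an isomorphism. Both maps are compatible with tensoring by equivariant vector bundles. Hence the operators act as stated in (ii).

On an affine space, the class of a vector bundle equals its rank. So a vector bundle acts on the cell basis of $K(Z_\Xi)$ by a triangular matrix with its rank on the diagonal. Thus $\y_i-\alpha_\nu(i)$ and $\Delta_r-e_r(B_\nu)$ are nilpotent on $K(Z_\Xi)\otimes\Bbbk$. Different linkage classes give different joint eigenvalues. This proves (i) and (ii), and Lemma \ref{lem:split} extends the basis to $(\Pas)_\Bbbk$.

For (iii), let $Z'\subset Z$ be the fixed locus in $\PFH$ of the subtorus that scales only $y$. It is smooth. By \eqref{eq:cotangent}, its cotangent characters at a fixed point are all of the second kind. So each $C_\nu\cap Z'$ is open in $Z'$, and since these sets partition $Z'$, each is also closed. Under the hypothesis of (iii), $C_\nu^H$ is a linear subspace of $C_\nu\cap Z'$, and hence is closed in $Z$. The Koszul resolution then gives $[\cO_{p_\nu}]=(c_\nu/c'_\nu)[\cO_{C_\nu^H}]$ in $K^\T(Z)$, with no further terms. Therefore $P_\nu=t^{n(\nu)}[\cO_{C_\nu^H}]/c'_\nu$.
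\end{proof}

\subsection{Joint Weight Vectors}

Over $\K$ the joint weight spaces are one-dimensional \cite{BW2}. We now find the exact range of parameters for which this remains true. It includes parameters for which there is no weight basis.

\begin{thm}\label{thm:multone}
The joint weight spaces of the $\y_i$ and the $\Delta_r$ on $(\Pas)_\Bbbk$ are all one-dimensional if and only if $q$ and $t$ are not both roots of unity.
\end{thm}

\begin{proof}
A joint weight determines the set $S$ of Lemma \ref{lem:split}. It also determines the degree, as the largest $r$ for which $\Delta_r$ has a nonzero eigenvalue. So we may work in a single $(V_{k,d})_\Bbbk$.

If exactly one of $q,t$ is a root of unity, the linkage classes are singletons by Lemma \ref{lem:separate}. If neither is, then $\chi$ specializes to $\Bbbk$ by Theorem \ref{thm:integral} and \eqref{eq:chi}. Lemmas \ref{lem:evaluate} and \ref{lem:nondeg} then show that
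\begin{equation}\label{eq:cocyclic}
\chi(Af)=0\ \text{ for all }A\in\cA\quad\Longrightarrow\quad f=0 .
\end{equation}
Hence $\chi$ is injective on every joint weight space.

Suppose now that both are roots of unity. Let $l$ be the order of $t$, and let $c\geq1$ be minimal with $q^c\in\langle t\rangle$. The elements $q^it^j$ with $0\leq i<c$ and $0\leq j<l$ list $G$ without repetition. Take $k=0$. Let $\nu$ have $2l$ parts equal to $c$, and let $\nu'$ have $l$ parts equal to $2c$. Both $B_\nu$ and $B_{\nu'}$ contain every element of $G$ twice, so $\nu$ and $\nu'$ lie in one class $\Xi$. For a rectangle with $m$ parts equal to $n$, the multiset $\Omega$ is $\{q^{-i}t^j:0\leq i<n,\ 1\leq j\leq m\}$. It follows that $h(\nu)=h(\nu')=2$, and that $\nu$ satisfies the hypothesis of Theorem \ref{thm:main}(iii). In particular $\cE_\nu$ is a joint weight vector.

Let $\delta$ be the minimum of $h$ on $\Xi$. Since $h(\nu')=h(\nu)$, this minimum is attained at some $\nu''\neq\nu$. The Chow groups of $Z_\Xi$ are generated by closures of cells, so they vanish in dimensions less than $\delta$. They surject onto the graded pieces of the filtration of $K(Z_\Xi)$ by dimension of support \cite[Examples 1.9.1 and 15.1.5]{F}. So every sheaf with support of dimension less than $\delta$ has class zero. A vector bundle is generically trivial on the closure of $C_{\nu''}^H$, and therefore acts on the class of this closure by its rank. Thus $\cE_{\nu''}$ is a second joint weight vector in $V_\Xi$.
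\end{proof}

Away from roots of unity, the generalized weight spaces have a simpler description.

\begin{thm}\label{thm:cohomology}
Suppose that $q,t$ are resonant and are not roots of unity. Then each $Z_\Xi$ is a smooth connected projective variety. The $\y_i$ and the $\Delta_r$ generate the ring $K(Z_\Xi)\otimes\Bbbk$, and $V_\Xi$ is its regular representation. If $\Bbbk$ has characteristic $0$, this ring is $H^*(Z_\Xi;\Bbbk)$, and the following hold.
\begin{itemize}
\item[(i)] For $i\leq k$, the operator $\y_i$ is diagonalizable on $V_\Xi$ if and only if $\nu_i$ is the same for all $\nu\in\Xi$.
\item[(ii)] Let $b_j=\#\{\nu\in\Xi:h(\nu)=j\}$ and $D=\max_{\nu\in\Xi}h(\nu)$. The Jordan form of $\Delta_d^{k+1}\prod_{i=1}^k\y_i^{\,i-k-1}$ on $V_\Xi$ consists of $b_j-b_{j-1}$ blocks of size $D+1-2j$, for $0\leq j\leq D/2$.
\end{itemize}
\end{thm}

\begin{proof}
Let $q^a=t^b$. Every multiplicative relation between $q$ and $t$ is a rational multiple of this one. So $H$ contains the one-parameter subgroup that acts on $y$ and $z$ with weights $b$ and $a$. Hence $\PFH^H$ lies over the origin of $\Sym^d\C^2$. It therefore equals $Z^H$, which is smooth and projective.

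By Theorem \ref{thm:main}, the operators generate a subalgebra of the ring $K(Z^H)\otimes\Bbbk$, acting on that ring by multiplication. By \eqref{eq:cocyclic}, the ring embeds in the dual space of this subalgebra, so the two are equal. Each factor $K(Z_\Xi)\otimes\Bbbk$ is then generated by elements that are scalars plus nilpotents. It is thus a local ring, and $Z_\Xi$ is connected.

In characteristic $0$, the paving shows that the Chern character is an isomorphism onto $H^*(Z_\Xi;\Bbbk)$, and that the $b_j$ are the even Betti numbers. The operator $\y_i$ becomes $\alpha_\nu(i)\exp c_1(\cL_i)$, so it is diagonalizable exactly when $c_1(\cL_i)=0$. With rational coefficients, $H^2_\T(Z_\Xi)$ embeds in the equivariant cohomology of the fixed points, and the kernel of $H^2_\T(Z_\Xi)\to H^2(Z_\Xi)$ is $H^2_\T(\mathrm{pt})$. So $c_1(\cL_i)=0$ exactly when the monomial $\alpha_\nu(i)\in R$ is constant on $\Xi$. Its value in $\Bbbk$ is constant and $t$ has infinite order, so this holds exactly when $\nu_i$ is constant. This proves (i).

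The operator in (ii) is a nonzero multiple of the class of $\bigotimes_{s=0}^k\det(\mathsf S/J_s)=\det(\C[\hat y,z]/\hat J)$. This line bundle is ample, so (ii) follows from the hard Lefschetz theorem.
\end{proof}

\begin{remark}
The connectedness of $Z_\Xi$ is also a case of the theorem of Maclagan and Smith \cite{MS} on multigraded Hilbert schemes.
\end{remark}

\subsubsection{Examples}
In both examples $k=1$, and $q=t$ is not a root of unity.
\begin{itemize}
\item Let $d=2$. The function $P_{(2|\emptyset)}=x_1^2+\frac{1-t}{q-t}x_1\bX_1$ has a pole. The pairs $(2|\emptyset)$ and $(1|1)$ are linked, with $Z_\Xi=\mathbb P^1$ and $\cL_1=\cO(1)$. We get $\cE_{(2|\emptyset)}=x_1^2$ and $\cE_{(1|1)}=x_1\bX_1$. In agreement with \eqref{eq:explicit},
\[
(\y_1-q^3)\,\cE_{(2|\emptyset)}=q^2(1-q)\,\cE_{(1|1)}.
\]
\item Let $d=3$. The pairs $(3|\emptyset)$ and $(1|1,1)$ form a linkage class. Here $Z_\Xi=\mathbb P^1$ parametrizes the ideals $J_0=(f)+(y,z)^3$ with $f$ a linear form, and $\cL_1=\cO(2)$. So $\y_1$ has a Jordan block of size $2$ on $V_\Xi$ unless $\Bbbk$ has characteristic $2$, in which case it acts by a scalar. The hypothesis on the characteristic in Theorem \ref{thm:cohomology}(i) therefore cannot be dropped.
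\end{itemize}

\end{document}
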